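\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath}

\def\cc{{\mathbb C}}
\def\sph{{\mathbb S}}
\def\eps{\varepsilon}
\newtheorem{lem}{Lemma}
\newtheorem{quest}{Question}
\newenvironment{pf}{\par\smallskip\noindent{\bf Proof.} }%
{\hfill$\square$\par\medskip}

\title{A short proof of the nonimbeddability of Hartogs figures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{\S 1. Introduction.} Chirka and Ivashkovich \cite{CI} answered in
the negative two questions on Hartogs figures in complex manifolds. This note
gives an elementary proof of their result, using a different surface which
serves for both questions.

Write $\Delta_r=\{|z|<r\}\subset\cc$, $\Delta=\Delta_1$,
$\Delta^*=\Delta\setminus\{0\}$, $\sph^1=\partial\Delta$ and
$\sph^1_a=\{a\}\times\sph^1$. The figures in question are

\smallskip\noindent (a) the \emph{thin Hartogs figure}
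\[
H=(\{0\}\times\bar\Delta)\cup([-1,1]\times\sph^1);
\]
(b) the \emph{thick Hartogs figures}
\[
H_\eps=(\Delta_\eps\times\Delta_{1+\eps})\cup
(\Delta_{1+\eps}\times\{1-\eps<|\eta|<1+\eps\}),\qquad 0<\eps<1.
\]
We use $(\zeta,\eta)$ as coordinates on them. The first question is due to
Poletsky.

\begin{quest}
Let $f$ be a continuous imbedding of $H$ into a complex manifold, holomorphic
on $\{0\}\times\Delta$. Must some neighborhood of $f(H)$ be biholomorphic to
an open subset of a Stein manifold?
\end{quest}

The second concerns a complex surface $X$ with a holomorphic submersion
$\pi:X\to\Delta$ whose fibers $X_z=\pi^{-1}(z)$ are connected. A holomorphic
map $f:H_\eps\to X$ is \emph{foliated} if $\pi\circ f$ depends on $\zeta$ only.
Let $\gamma_z\subset X_z$, $z\in\Delta$, be a smooth family of imbedded
circles. Assume that $\gamma_z$ bounds a disk in $X_z$ for a sequence of
points $z\to0$, but not for $z=0$.

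\begin{quest}
Must there be a foliated holomorphic imbedding $f$ of some $H_\eps$ into $X$
such that $f(\{0\}\times\Delta)$ lies in a fiber $X_a$, with $f(\sph^1_0)$
homologous to $\gamma_a$, while $f(\sph^1_1)$ lies in $X_0$ and is homologous
there to $\gamma_0$?
\end{quest}

This question comes from the uniformization of foliations by curves. Because
the answer is negative, that theory needs an unparametrized form of the
Hartogs lemma, see \cite[\S 3]{Br}. Here is what we prove.

\medskip\noindent{\bf Example.} {\it There are a complex surface $X$ and a
surjective holomorphic submersion $\pi:X\to\Delta$ with the following
properties:

\smallskip
1) every fiber is biholomorphic to $\Delta$ or to $\Delta^*$;

2) $X_0\cong\Delta^*$, and the set $U=\{z:X_z\cong\Delta\}$ is open and dense
in $\Delta$; in particular $0\in\partial U$;

3) if $f:H_\eps\to X$ is any foliated holomorphic map with
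$f(\sph^1_1)\subset X_0$, then the loop $f(\sph^1_1)$ is homologous to zero in
$X_0$. So it is not homologous to a circle around the puncture, whichever
fiber contains $f(\{0\}\times\Delta)$.}

\medskip
This contains the Example stated in \cite{CI}. We shall also exhibit in $X$ a
family $\gamma_z$ as in Question 2, and a thin Hartogs figure which refutes
Question 1.

The construction in \cite{CI} starts from an almost complex structure and
passes to a complex manifold by the integrability theorem. Infinitely many
rescaled blocks of this kind are then inserted near $X_0$, with exponents
growing fast enough to keep the structure smooth. That example is taken up
again in \cite[\S 2.3]{Iv}. Question 1 is treated in \cite{CI} by envelopes of
holomorphy, which Sarkis \cite{Sa} also uses for his counterexample in
$\cc\mathbb P^2$. Our surface is given directly by an atlas, through the single
formula $t=w^2+g(z)$, and property 3) follows from function theory in one
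variable.

\smallskip\noindent{\bf Acknowledgment of sources.} From \cite{CI} we keep the
idea of changing the complex structure of a domain in the bidisk so that a
chosen fiberwise holomorphic function becomes holomorphic, and the use of the
argument principle on extended disks. The function $g$ goes back to Pompeiu
\cite{Po}. Double coverings whose sheets cannot be separated by holomorphic
functions are a classical device, familiar from the examples of Grauert and of
Andreotti and Rossi, see \cite{Ro}. The principle that a continuous graph which
carries the singularities of a holomorphic function is itself holomorphic is
due to Hartogs \cite{Ha}; Lemmas 3 and 4 are in its spirit. No result of these
papers is assumed below.

\paragraph{\S 2. Construction of the example.} We take a double covering
branched along the graph of a continuous function $g$, and delete the branch
points over the set where $g$ is not holomorphic. A Hartogs figure winding
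around the puncture of $X_0$ will force $g$ to be holomorphic near $0$.

Fix a Cantor set $C\subset[0,\frac12]$ such that $C\cap[0,\delta]$ has positive
length for every $\delta>0$, for instance the Smith--Volterra--Cantor set scaled
by $\frac12$. Put
\[
K=\{x+iy:x,y\in C\},\qquad U=\Delta\setminus K,\qquad
g(z)=c\int_K\frac{dA(\xi)}{z-\xi}+c',
\]
where $dA$ is area measure, $c>0$ and $c'\in\cc$. The set $K\subset\Delta$ is
compact, nowhere dense, and contains $0$. The integral is the convolution of the
indicator function of $K$ with the locally integrable function $1/z$. So $g$ is
continuous on $\cc$, and the distribution $\partial g/\partial\bar z$ is a
nonzero multiple of that indicator function. Since $K$ has positive area in
every neighborhood of $0$,
\begin{equation}\label{g}
\text{$g$ is holomorphic on $U$, but not on any neighborhood of $0$.}
\end{equation}
For later convenience we choose $c,c'$ so that $g(-\frac14)=0$ and
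$|g|<\frac12$ on $\Delta$.

Now let
\[
X=(U\times\Delta)\cup(\Delta\times\Delta^*)\subset\cc^2_{z,w},\qquad
\pi(z,w)=z,\qquad t(z,w)=w^2+g(z).
\]
We keep the usual topology on this domain. As charts we take $(z,w)$ on
$U\times\Delta$, and $(z,t)$ on small open subsets of $\Delta\times\Delta^*$.

\begin{lem}
These charts make $X$ a complex surface and $\pi$ a holomorphic submersion.
In addition:

i) $t$ is holomorphic on $X$;

ii) $w$ is continuous on $X$ and holomorphic on $\pi^{-1}(U)$;

iii) $w$ maps $X_z$ biholomorphically onto $\Delta$ if $z\in U$, and onto
$\Delta^*$ if $z\in K$.
\end{lem}

\begin{pf}
On $\Delta\times\Delta^*$ the map $(z,t)$ is the covering $(z,w)\mapsto(z,w^2)$
followed by the homeomorphism $(z,s)\mapsto(z,s+g(z))$. It is therefore a local
homeomorphism, and the charts it provides have the identity as transition maps.
On the overlap $U\times\Delta^*$ it is holomorphic in $(z,w)$ with Jacobian
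$2w\ne0$. So the atlas is holomorphic. In each chart $\pi$ is the first
coordinate and $t$ is holomorphic, and ii) holds by definition. For $z\in K$
the local coordinate on $X_z$ is $w^2+{\rm const}$ with $w\neq0$, which gives
iii).
\end{pf}

This proves 1) and 2). For 3) we need to know that the identity theorem is not
stopped by $K$.

\begin{lem}
Let $D\subset\cc$ be a domain and $\varphi:D\to\Delta$ a nonconstant holomorphic
function. Let $m$ be continuous on $D$ and holomorphic on $\varphi^{-1}(U)$. If
$m$ vanishes on a nonempty open set, then $m\equiv0$.
\end{lem}

\begin{pf}
Let $Q$ be an open square with sides parallel to the axes. Then $Q\setminus K$
is the union of the segments $x={\rm const}\notin C$ and
$y={\rm const}\notin C$ crossing $Q$, so it is connected and dense in $Q$.
Hence, if $\varphi$ maps an open set $N$ biholomorphically onto such a square
and $m$ vanishes on a nonempty open part of $N$, then $m=0$ on $N$. These sets
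$N$ cover $\{\varphi'\ne0\}$, which is connected and dense in $D$.
\end{pf}

\begin{lem}
Let $f(\zeta,\eta)=(\varphi(\zeta),W(\zeta,\eta))$ be a foliated holomorphic
map $H_\eps\to X$ with $\varphi(1)=0$. Then the winding number of $W(1,\cdot)$
on $\sph^1$ is zero.
\end{lem}

\begin{pf}
If $\varphi\equiv0$, then $f$ maps $H_\eps$ into $X_0$, and the claim holds
because $\sph^1_1$ is contractible in $H_\eps$. Let $\varphi$ be nonconstant and
put $G=g\circ\varphi$. By Lemma 1, $W$ is continuous, holomorphic in $\eta$, and
holomorphic in both variables where $\varphi(\zeta)\in U$, while
\begin{equation}\label{T}
T(\zeta,\eta)=W(\zeta,\eta)^2+G(\zeta)
\end{equation}
equals $t\circ f$ and is holomorphic on all of $H_\eps$.

The integrals $\int_{\sph^1}\eta^kW(\zeta,\eta)\,d\eta$, $k\ge0$, vanish for
$|\zeta|<\eps$ by Cauchy's theorem, hence for all $\zeta\in\Delta_{1+\eps}$ by
Lemma 2. So every $W(\zeta,\cdot)$ extends holomorphically to $\Delta$, and we
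extend $T$ by (\ref{T}). Cauchy's formula over $\sph^1$ shows that $W$ is
continuous and $T$ is holomorphic on $\Delta_{1+\eps}\times\Delta$.

Suppose the winding number is not zero. Then for every $\zeta_0$ near $1$ the
function $W(\zeta_0,\cdot)$ has no zeros on $\sph^1$ and has the same winding
number, so it has an isolated zero $\eta_0\in\Delta$. Take any sequence
$\zeta_n\to\zeta_0$, $\zeta_n\ne\zeta_0$. The functions
$W(\zeta_n,\cdot)+W(\zeta_0,\cdot)$ tend to $2W(\zeta_0,\cdot)$ locally
uniformly, so by Hurwitz's theorem they have, for large $n$, zeros
$\eta_n\to\eta_0$. At these points $W(\zeta_n,\eta_n)^2=W(\zeta_0,\eta_n)^2$,
and (\ref{T}) gives
\[
\frac{G(\zeta_n)-G(\zeta_0)}{\zeta_n-\zeta_0}
=\frac{T(\zeta_n,\eta_n)-T(\zeta_0,\eta_n)}{\zeta_n-\zeta_0}
\longrightarrow\frac{\partial T}{\partial\zeta}(\zeta_0,\eta_0).
\]
Thus $G=g\circ\varphi$ is holomorphic near $1$. The map $\varphi$ is open, and
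it is locally invertible on a punctured neighborhood of $1$. So $g$ is
holomorphic on a punctured neighborhood of $0$ and, being continuous, at $0$ as
well. This contradicts (\ref{g}).
\end{pf}

Lemma 3 is property 3), so the Example is established. We turn to the two
questions. Both use the circles $\gamma_z=X_z\cap\{|t|=\frac12\}$,
$z\in\Delta$. Since $|g|<\frac12$, they are parametrized by
\[
w=\omega(z,\eta)=\frac{\eta}{\sqrt2}\sqrt{1-2g(z)\eta^{-2}},\qquad
\eta\in\sph^1,
\]
where the root has positive real part. Indeed, $0<|\omega|<1$ and
$\omega^2+g(z)=\eta^2/2$. As $\omega$ is odd in $\eta$, each $\omega(z,\cdot)$
is injective, and it winds once around $0$. In the charts $(z,t)$ the
parametrization reads $(z,\eta^2/2)$. So $\{\gamma_z\}$ is a real analytic
family of imbedded circles in $X$.

\medskip\noindent{\sl A counterexample to Question 1.} Put $a=-\frac14$ and
define $f:H\to X$ by
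\[
f(0,\eta)=(a,\eta/\sqrt2)\ \text{ for }|\eta|\le1,\qquad
f(\zeta,\eta)=\bigl(a+\tfrac\zeta4,\,\omega(a+\tfrac\zeta4,\eta)\bigr)\
\text{ for }|\eta|=1.
\]
The formulas agree on $\sph^1_0$ because $g(a)=0$. The map $f$ is an imbedding,
holomorphic on the disk and real analytic on the cylinder. Its image is the
full preimage under $(z,t)$ of
\[
H'=(\{a\}\times\{|t|\le\tfrac12\})\cup([-\tfrac12,0]\times\{|t|=\tfrac12\}).
\]

\begin{lem}
If $F$ is holomorphic on a neighborhood $V\subset X$ of $f(H)$, then
$F(z,w)=F(z,-w)$ on $f(H)$. Hence $V$ is not biholomorphic to an open subset of
a Stein manifold.
\end{lem}

\begin{pf}
For $(z,t)$ near $H'$ both points $(z,\pm w)$ with $w^2=t-g(z)$ lie in $V$, and
we can set
\[
B(z,t)=\bigl(F(z,w)-F(z,-w)\bigr)^2.
\]
This function is continuous, and holomorphic off the graph $t=g(z)$. Near $H'$
the graph lies over $U$, where it is a complex curve and so is removable. By
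Hartogs' lemma $B$ extends holomorphically to $D\times\Delta_{1/2}$, where
$D\subset\Delta$ is a connected neighborhood of $[-\frac12,0]$. The function
$B(z,g(z))$ vanishes near $a$ by the definition of $B$, hence on all of $D$ by
Lemma 2 with $\varphi(z)=z$.

Suppose $B\not\equiv0$. Divide $B$ by the highest possible power of $z$ and
apply the Weierstrass preparation theorem at $(0,g(0))$. We find that, for small
$z\neq0$, $g(z)$ is a root of a monic polynomial in $t$ with coefficients
holomorphic near $z=0$. We may take this polynomial without multiple factors,
and then its roots are simple for small $z\ne0$. By the implicit function
theorem the continuous root $g$ is holomorphic for such $z$, and so at $0$ too,
contrary to (\ref{g}). Thus $B\equiv0$. The last assertion follows because
holomorphic functions separate the points of a Stein manifold.
\end{pf}

\noindent{\sl A counterexample to Question 2.} For $z\in U$ the circle
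$\gamma_z$ bounds a disk in $X_z\cong\Delta$, and such $z$ accumulate at $0$.
The circle $\gamma_0$ winds once around the puncture of $X_0$. So the family
$\{\gamma_z\}$ satisfies the assumptions of Question 2. By Lemma 3 no foliated
holomorphic map $H_\eps\to X$, injective or not, sends $\sph^1_1$ to a loop in
$X_0$ homologous to $\gamma_0$.

\end{document}
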